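\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\field}{\mathbb F_p}
\newcommand{\units}{\mathbb F_p^{\ast}}
\newcommand{\plane}{\mathbb F_p^2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{On subsets of a finite plane with fewer special directions than R\'edei's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U\subseteq\mathbb F_p^2$ have cardinality divisible by the prime $p$. A direction is special if the lines with that slope do not all meet $U$ equally often. Ghidelli asked whether R\'edei's lower bound $(p+3)/2$ holds for the number of special directions of every such set other than a union of parallel lines. For large $p$, the known exceptions were the triangle of Kiss and Somlai and its complement. We show that there is a whole spectrum below R\'edei's bound: for every divisor $L$ of $(p-1)/2$ there is a set with $\frac{L-1}{2L}p+O(1)$ special directions. In particular exactly $(p+7)/4$ special directions occur whenever $p\equiv1\pmod 4$. The number of inequivalent exceptions grows exponentially with $p$. We also prove a linear lower bound for all sets preserved by a group of at least $5\sqrt p$ dilations. For large $p\equiv5\pmod{12}$ it shows that $(p+7)/4$ is the exact minimum in this class.
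\end{abstract}

\begin{keyword}
affine Galois plane\sep special directions\sep polynomial method\sep lacunary polynomials\sep conics\sep character sums
\MSC[2020] 51E15\sep 05B25\sep 11T06\sep 11T24
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout the paper $p$ is an odd prime. The lines of the affine plane $\plane$ fall into $p+1$ parallel classes, or \emph{directions}, which we label by their slopes $m\in\field\cup\{\infty\}$. We ask in how many of these directions a set of points can be distributed with perfect evenness.

\begin{definition}\label{def:special}
Let $U\subseteq\plane$ with $\#U=np$ for an integer $n$. A line is \emph{rich} if it meets $U$ in more than $n$ points, and \emph{poor} if it meets $U$ in fewer than $n$ points. A direction is \emph{special} if it is the slope of a rich or a poor line. We write $D(U)$ for the number of special directions.
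\end{definition}

A union of parallel lines has at most one special direction, and we call such a set \emph{trivial}. When $n=1$, the special directions are the slopes of the secants of $U$. The theorem of R\'edei and Megyesi \cite{redei} then says that $D(U)\ge(p+3)/2$ for every nontrivial $U$; see \cite{LS} for the case of equality and \cite{szonyi} for a survey. Ghidelli \cite{ghidelli} introduced special directions for sets of any cardinality. For nontrivial sets with $np$ points he proved that $D(U)\ge(p+n+2)/(n+1)$. He also gave examples with $D(U)=(p+3)/2$, and asked whether any construction does better.

One does. Kiss and Somlai \cite{KS} found that the triangle $\{(x,y):0\le y<x\le p-1\}$ has only three special directions. They proved that, up to affine maps and complementation, no other set has three, and that no set has two. Later work pointed to the triangle being an isolated exception. Answering a question from \cite{ASW}, Ghidelli, Kiss and Somlai \cite{GKS} showed that there is no set with
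\begin{equation}\label{eq:GKS}
4\le D(U)\le\frac{\sqrt p}{8(2+\log p)},
\end{equation}
and Wang \cite{wang} showed that $D(U)=4$ forces $p\le17$. The three-direction theorem was extended to translation planes in \cite{ACW}. As far as we know, no infinite family with $3<D(U)<(p+3)/2$ has been found in planes of prime order. Our main result supplies many.

\begin{theorem}\label{thm:main}
For every positive divisor $L$ of $(p-1)/2$ there is a set $U_L\subseteq\plane$ with $p(p-1)/2$ points such that
\[
D(U_L)=\frac{p+2+(-1)^L}{2}-\frac{p-1}{2L}.
\]
It satisfies $\lambda U_L=U_L$ whenever $\lambda\in\units$ is a $2L$-th power, and it is nontrivial if $L\ge2$. In particular, there is a set with exactly $(p+7)/4$ special directions if $p\equiv1\pmod4$, and one with exactly $(p+2)/3$ if $p\equiv1\pmod3$.
\end{theorem}

Thus all of $\frac14,\frac13,\frac38,\frac25,\dots$ are limits of the proportion $D(U)/p$. The best of these sets is easy to write down. If $\gamma$ generates $\units$ and $K$ is the group of fourth powers, then
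\begin{equation}\label{eq:quartic}
U_2=\{(x,y):x(y^2-x^2)\in K\cup\gamma^3K\}\ \cup\ \{(x,x):x\ne0\}.
\end{equation}
The construction is also flexible enough to give exponentially many negative answers to Ghidelli's question, with no congruence condition on $p$.

\begin{theorem}\label{thm:many}
There are at least $\binom{p-1}{(p-1)/2}-2$ nontrivial sets $U\subseteq\plane$ with $p(p-1)/2$ points and $D(U)\le(p+1)/2$. Hence such sets form at least $2^{(1-o(1))p}$ affine equivalence classes.
\end{theorem}

Like the extremal sets in R\'edei's theorem, the set \eqref{eq:quartic} is preserved by a large group of dilations. For sets of this kind we can replace the range \eqref{eq:GKS} by one that is linear in $p$.

\begin{theorem}\label{thm:lower}
Let $U\subseteq\plane$ be a nontrivial set whose cardinality is divisible by $p$. Suppose that $\lambda U=U$ for all $\lambda$ in a subgroup $H\subseteq\units$ of index $k$.
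\begin{enumerate}
\item[(i)] If $\#H\ge5\sqrt p$ and $p$ exceeds an absolute constant, then $D(U)\ge(p+11)/6$. If moreover $6\nmid k$, then $D(U)\ge(p+7)/4$.
\item[(ii)] If $4\nmid k$ and $p\ge k^{2k}$, then $D(U)\ge2+\left(\frac12-\frac1L\right)(p-1)$. Here $L$ is the least odd prime factor of $k$, and $1/L$ is read as $0$ if there is none.
\end{enumerate}
\end{theorem}

If $p\equiv2\pmod3$, no index is divisible by $6$. Theorems \ref{thm:main} and \ref{thm:lower}(i) therefore combine to an exact statement.

\begin{corollary}\label{cor:sharp}
Let $p\equiv5\pmod{12}$ be large. Among the nontrivial sets of cardinality divisible by $p$ that are invariant under a subgroup of $\units$ of order at least $5\sqrt p$, the least number of special directions is $(p+7)/4$.
\end{corollary}

Part (ii) shows that the dependence on $L$ in Theorem \ref{thm:main} has the right order. Fix an odd prime $L$ and let $p\equiv1\pmod{2L}$ grow. For nontrivial sets invariant under the $2L$-th powers, the least value of $D(U)/p$ lies asymptotically between $\frac12-\frac1L$ and $\frac12-\frac1{2L}$.

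The construction, given in Section \ref{sec:conics}, starts from a familiar fact of discrete tomography (cf.\ \cite{GG}): if the vertices of a regular polygon of even order are coloured alternately, the two colour classes have the same projections along every side. In $\plane$ an ellipse or a hyperbola plays the role of the polygon. Our idea is to fill the plane, apart from one or three lines, with homothetic conics through a common point, and to keep one colour class of each. About half of the directions are then non-special. We remain free to choose the colour on each conic, and an exact formula for the line counts shows how to use this freedom to remove up to half of the other directions.

For the lower bound we follow the strategy of \cite{GKS}, recalled in Section \ref{sec:poly}. The line counts in a special direction are given modulo $p$ by a polynomial of degree at most $D(U)-2$, as shown in \cite{KS}, and in some direction they have small variance. In \cite{GKS} these two facts are played against each other through Weil's bound, which gives nothing beyond degree $\sqrt p$. In Section \ref{sec:lacunary} we use a Hankel determinant instead, comparing its size with the power of $p$ that divides it. Comparisons of this type are standard in number theory; see \cite{konyagin} for related arguments on the distribution of multiplicative subgroups.

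We do not prove a linear lower bound for sets without symmetry, and when $6\mid k$ we do not know whether $(p+11)/6$ can be raised to $(p+7)/4$. Our results suggest the following replacement for Ghidelli's question. The restriction to large primes is needed because of the examples for $p=13$ and $p=17$ in \cite{KS,wang}.

\begin{problem}
Let $p$ be large and let $U\subseteq\plane$ have cardinality divisible by $p$. Does $D(U)>3$ imply $D(U)\ge(p+7)/4$?
\end{problem}

\section{Number of special directions of a union of half conics}\label{sec:conics}

This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:many}. Both follow from one exact count, Proposition \ref{prop:count}.

\subsection{Setup}\label{sec:setup}

Let $\chi$ be the quadratic character of $\field$, with $\chi(0)=0$. Let $\delta\in\units$ be either $1$ or a nonsquare, and put $Q(x,y)=y^2-\delta x^2$.

\begin{definition}\label{def:sign}
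A \emph{balanced sign} is a function $\eps:\field\to\{0,\pm1\}$ that vanishes exactly at $0$ and satisfies $\sum_t\eps(t)=0$. An element $\rho\in\units$ \emph{reverses} $\eps$ if $\eps(\rho t)=-\eps(t)$ for all $t$. We write $\nu(\delta,\eps)$ for the number of $\rho$ that reverse $\eps$ and satisfy $\chi(\rho)=\chi(\delta)$.
\end{definition}

Fix a balanced sign $\eps$ and put $\psi=\chi\eps$. Define $G:\plane\to\{0,\pm1\}$ by $G(0,y)=0$ and
\begin{equation}\label{eq:G}
G(x,y)=\chi(x)\,\psi\!\left(\frac{Q(x,y)}x\right)=\chi(Q(x,y))\,\eps\!\left(\frac{Q(x,y)}x\right)\qquad(x\ne0).
\end{equation}
The conics $Q(x,y)=tx$, for $t\in\units$, are dilates of one another and meet only at the origin. On each of them $G$ equals $\chi(x)$ up to a constant sign. The zeros of $G$ form the line $x=0$ if $\delta$ is a nonsquare, and the three lines $x=0$, $y=\pm x$ if $\delta=1$. We set
\[
U(\delta,\eps)=
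\begin{cases}
\{G=1\}&\text{if $\delta$ is a nonsquare},\\
\{G=1\}\cup\{(x,x):x\ne0\}&\text{if $\delta=1$}.
\end{cases}
\]
The indicator function of $U=U(\delta,\eps)$ then satisfies, at every point including the origin,
\begin{equation}\label{eq:indicator}
2\cdot\one_U=
\begin{cases}
1+G-\one_{\{x=0\}}&\text{if $\delta$ is a nonsquare},\\
1+G-\one_{\{x=0\}}+\one_{\{y=x\}}-\one_{\{y=-x\}}&\text{if $\delta=1$}.
\end{cases}
\end{equation}

\subsection{Preliminary character sums}

We need two standard properties of $\chi$.

\begin{lemma}\label{lem:fibre}
For $u\in\field$ and $v\in\units$ we have
\[
\sum_{\substack{\sigma\in\units\\ v(\sigma+1/\sigma)=u}}\chi(v\sigma)=\chi(u+2v)+\chi(u-2v).
\]
\end{lemma}

\begin{proof}
The equation for $\sigma$ is quadratic with discriminant $u^2-4v^2$, and any solution satisfies $u\pm2v=v(\sigma\pm1)^2/\sigma$. If the discriminant is a nonsquare, the sum is empty and the two terms on the right cancel. If it is a nonzero square, there are two solutions, both different from $\pm1$, and each has $\chi(v\sigma)=\chi(u+2v)=\chi(u-2v)$. If $u=\pm2v$, the only solution is $\sigma=\pm1$ and both sides equal $\chi(\pm v)$.
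\end{proof}

\begin{lemma}\label{lem:injective}
Let $g:\field\to\Z$ satisfy $g(0)=0$ and $\sum_tg(t)\chi(t-w)=0$ for all $w\in\field$. Then $g=0$.
\end{lemma}

\begin{proof}
The sum $\sum_w\chi(t-w)\chi(t'-w)$ equals $p-1$ if $t=t'$, and $-1$ otherwise. Multiplying the hypothesis by $\chi(t'-w)$ and summing over $w$ gives $p\,g(t')=\sum_tg(t)$ for every $t'$. So $g$ is constant, and therefore zero.
\end{proof}

\subsection{The key computation}

For $m,c,w\in\field$ define the integers
\[
S(m,c)=\sum_{x\in\field}G(x,mx+c),\qquad \Psi(w)=\sum_{t\in\field}\psi(t)\chi(t-w).
\]
The line sums $S(m,c)$ can all be expressed through the single function $\Psi$.

\begin{proposition}\label{prop:linesum}
Let $m,c\in\field$ and suppose that $a:=m^2-\delta$ is nonzero.
\begin{enumerate}
\item[(i)] We have $S(m,0)=0$.
\item[(ii)] If $a$ is a nonsquare, then $S(m,c)=0$.
\item[(iii)] If $a=b^2$ with $b\in\units$, then $S(m,c)=\Psi(2c(m-b))+\Psi(2c(m+b))$.
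\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:G},
\begin{equation}\label{eq:S}
S(m,c)=\sum_{x\ne0}\chi(x)\,\psi\!\left(ax+2mc+\frac{c^2}x\right).
\end{equation}
For $c=0$ this is $\chi(a)\sum_t\eps(t)=0$. Since also $\Psi(0)=\sum_t\eps(t)=0$, all three claims hold when $c=0$. From now on let $c\ne0$.

The substitution $x\mapsto c^2/(ax)$ permutes $\units$. In \eqref{eq:S} it preserves the argument of $\psi$ and multiplies $\chi(x)$ by $\chi(a)$. Hence $S(m,c)=\chi(a)S(m,c)$, which gives (ii).

For (iii), put $v=bc$ and $x=c\sigma/b$. Then $\chi(x)=\chi(v\sigma)$, and the argument of $\psi$ becomes $t=2mc+v(\sigma+1/\sigma)$. Group the terms according to $t$ and apply Lemma \ref{lem:fibre} with $u=t-2mc$. We obtain
\[
S(m,c)=\sum_t\psi(t)\bigl[\chi(t-2mc+2bc)+\chi(t-2mc-2bc)\bigr].\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:count}
The set $U=U(\delta,\eps)$ has $p(p-1)/2$ points, and
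\[
D(U)=\frac{p+2+\chi(\delta)}2-\nu(\delta,\eps).
\]
\end{proposition}

\begin{proof}
The function $G$ vanishes at the origin. On each line through the origin it either vanishes identically or has sum zero by Proposition \ref{prop:linesum}(i). So its total sum is zero, and \eqref{eq:indicator} gives $\#U=np$ with $n=(p-1)/2$.

The line $x=0$ misses $U$. If $\delta=1$, the line $y=-x$ misses $U$ as well, and the line $y=x$ meets it in $p-1$ points. Thus the vertical direction and the slopes with $m^2=\delta$ are special. They account for $2+\chi(\delta)$ directions.

Suppose now that $m^2\ne\delta$. The line $y=mx+c$ crosses each line appearing in \eqref{eq:indicator} exactly once, so it contains $n+\frac12S(m,c)$ points of $U$. By Proposition \ref{prop:linesum}(ii), the slope $m$ is not special if $m^2-\delta$ is a nonsquare.

There remain the slopes with $m^2-\delta=b^2\ne0$. For these $(m+b)(m-b)=\delta\neq0$, and we put
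\[
\rho=\frac{m+b}{m-b}=\frac{(m+b)^2}\delta.
\]
As $c$ runs through $\field$, so does $w=2c(m-b)$. Proposition \ref{prop:linesum}(iii), with the substitution $t\mapsto\rho t$ in the sum defining $\Psi(\rho w)$, gives
\[
S(m,c)=\Psi(w)+\Psi(\rho w)=\sum_t\chi(t)\bigl[\eps(t)+\eps(\rho t)\bigr]\chi(t-w).
\]
By Lemma \ref{lem:injective}, the slope $m$ is non-special if and only if $\rho$ reverses $\eps$.

To count, note that $(m,b)\mapsto z=m+b$ is a bijection from the solutions of $m^2-b^2=\delta$ onto $\units$, and that $b=0$ exactly when $z^2=\delta$. Each remaining slope comes from two values of $z$, so there are $(p-2-\chi(\delta))/2$ such slopes. Exactly $2\nu(\delta,\eps)$ values of $z$ make $z^2/\delta$ reverse $\eps$, and none of them has $z^2=\delta$, because $1$ does not reverse $\eps$. So exactly $\nu(\delta,\eps)$ of the remaining slopes are non-special. Altogether
\[
D(U)=2+\chi(\delta)+\frac{p-2-\chi(\delta)}2-\nu(\delta,\eps).\qedhere
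\]
\end{proof}

\subsection{Choosing the signs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma$ generate $\units$. Put $\eps(0)=0$ and $\eps(\gamma^j)=(-1)^{\lfloor j/L\rfloor}$. Since $2L\mid p-1$, this is a well-defined balanced sign. The element $\gamma^j$ reverses it exactly when translation by $j$ maps $\{0,\dots,L-1\}$ onto $\{L,\dots,2L-1\}$ in $\Z/2L\Z$, that is, when $j\equiv L\pmod{2L}$. There are $(p-1)/(2L)$ such elements, and all have quadratic character $(-1)^L$.

Take $\delta=1$ for even $L$ and $\delta=\gamma$ for odd $L$, and let $U_L=U(\delta,\eps)$. Then $\chi(\delta)=(-1)^L$ and $\nu(\delta,\eps)=(p-1)/(2L)$, so Proposition \ref{prop:count} gives the stated values of $\#U_L$ and $D(U_L)$. For $L\ge2$ we have $D(U_L)>1$, so $U_L$ is nontrivial. Finally, if $\lambda$ is a $2L$-th power then $\eps(\lambda t)=\eps(t)$, and the second expression in \eqref{eq:G} shows that $G(\lambda x,\lambda y)=G(x,y)$. Hence $\lambda U_L=U_L$.
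\end{proof}

For $L=2$ we have $\psi(x^2t)=\chi(x)\psi(t)$, so $G(x,y)=\psi(x(y^2-x^2))$. Moreover $\psi(\gamma^j)=1$ exactly when $j\equiv0,3\pmod4$. This gives the description \eqref{eq:quartic}. For example, when $p=13$ the set has $78$ points, and its special directions are $\infty$, $\pm1$ and $\pm6$.

\begin{proof}[Proof of Theorem \ref{thm:many}]
Fix a nonsquare $\delta$. There are $\binom{p-1}{(p-1)/2}$ balanced signs. They give distinct sets $U(\delta,\eps)$, because $U(\delta,\eps)$ determines $G$ and $G(x,0)=\chi(-\delta)\eps(-\delta x)$. By Proposition \ref{prop:count}, each of these sets has $(p+1)/2-\nu(\delta,\eps)$ special directions. If it is trivial, this number is at most $1$, so every nonsquare reverses $\eps$. In particular a generator of $\units$ does, which forces $\eps=\pm\chi$. The last assertion follows because the affine group has fewer than $p^6$ elements.
\end{proof}

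\begin{remark}
This section does not use that the order of the field is prime. Theorems \ref{thm:main} and \ref{thm:many} hold with the same proofs over every finite field of odd order.
\end{remark}

\section{The polynomial method}\label{sec:poly}

We turn to Theorem \ref{thm:lower}. In this section $U\subseteq\plane$ is any nontrivial set with $\#U=np$, and $D=D(U)$. For $\xi\in\plane\setminus\{0\}$ and $t\in\field$, let
\[
f_\xi(t)=\#\{u\in U:\xi\cdot u=t\}.
\]
The direction of the lines $\xi\cdot u=t$ is special exactly when $f_\xi$ is not constant. The two lemmas below are known, and we include their short proofs.

\subsection{Projection polynomials}

Let $P_\xi\in\field[X]$ be the polynomial of degree less than $p$ that agrees with $f_\xi$ modulo $p$.

\begin{lemma}[Kiss and Somlai \cite{KS}]\label{lem:degree}
If $\xi$ defines a special direction, then $1\le\deg P_\xi\le D-2$.
\end{lemma}

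\begin{proof}
The values of $f_\xi$ lie between $0$ and $p$ and are not all equal. If they were all congruent modulo $p$, they would lie in $\{0,p\}$, and $U$ would be trivial. So $d:=\deg P_\xi\ge1$.

Put $j=p-1-d$, so that $0\le j\le p-2$. Consider the binary form $M(\eta)=\sum_{u\in U}(\eta\cdot u)^j$ of degree $j$ over $\field$, with the convention $0^0=1$. For nonzero $\eta\in\plane$ we have $M(\eta)=\sum_tP_\eta(t)t^j$. Recall that $\sum_tt^i$ is $0$ for $0\le i\le p-2$ and is $-1$ for $i=p-1$. It follows that $-M(\xi)$ is the leading coefficient of $P_\xi$, so $M\ne0$. It also follows that $M$ vanishes at the $p+1-D$ projective points that define non-special directions. Hence $p+1-D\le p-1-d$.
\end{proof}

\subsection{A direction with small variance}

Write $V(f)=\sum_{t\in\field}(f(t)-n)^2$.

\begin{lemma}[cf.\ \cite{GKS}]\label{lem:variance}
Some $\xi$ defines a special direction and satisfies $V(f_\xi)\le p^3/(4D)$.
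\end{lemma}

\begin{proof}
Two distinct points lie on one line, and each point lies on $p+1$ lines. So the sum of $\#(\ell\cap U)^2$ over all lines $\ell$ is $np(np-1)+np(p+1)$. The $p(p+1)$ numbers $\#(\ell\cap U)$ have mean $n$, and therefore
\[
\sum_\ell\bigl(\#(\ell\cap U)-n\bigr)^2=np(p-n).
\]
The right-hand side is positive, since $0<n<p$, and it is at most $p^3/4$. Only the $D$ special directions contribute to the left-hand side.
\end{proof}

\section{Lacunary polynomials with small values}\label{sec:lacunary}

If $U$ is invariant under a subgroup of order $h$, its projection polynomials are polynomials in $X^h$. We show that such a lacunary polynomial cannot have both small degree and small variance.

\subsection{Counting reduced fractions}

Let $\varphi$ be Euler's function and let $\tau(e)$ be the number of divisors of $e$. We shall use the standard estimates $\varphi(e)\ge\sqrt{e/2}$ and $\tau(e)=e^{o(1)}$. For an integer $e\ge2$ and a real number $0<\alpha<1$, put
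\[
\varphi(e,\alpha)=\#\{a\in\Z:1\le a\le\alpha e,\ \gcd(a,e)=1\}.
\]
Let $\kappa_e$ be the largest fraction $a/e\le\frac12$ with $\gcd(a,e)=1$. Then $\kappa_2=\frac12$, and for $e>2$
\begin{equation}\label{eq:kappa}
\kappa_e=
\begin{cases}
\frac12-\frac1{2e}&\text{if $e$ is odd},\\[2pt]
\frac12-\frac1e&\text{if $e\equiv0\pmod4$},\\[2pt]
\frac12-\frac2e&\text{if $e\equiv2\pmod4$}.
\end{cases}
\end{equation}
In particular $\kappa_6=\frac16$, while $\kappa_e\ge\frac14$ for every $e\ne6$.

\begin{lemma}\label{lem:fractions}
Let $e\ge2$ and $0<\alpha<1$.
\begin{enumerate}
\item[(i)] We have $\varphi(e,\alpha)\le\alpha\varphi(e)+\tau(e)$.
\item[(ii)] If $\alpha<\kappa_e$, then $2\varphi(e,\alpha)\le\varphi(e)-1$.
\item[(iii)] There is an absolute constant $\beta<\frac12$ such that $\varphi(e,\alpha)\le\beta\varphi(e)$ whenever $\alpha<\min\{\kappa_e,\frac14\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
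Part (i) follows from $\varphi(e,\alpha)=\sum_{l\mid e}\mu(l)\lfloor\alpha e/l\rfloor$, where $\mu$ is the M\"obius function. Part (ii) is clear for $e=2$. For $e>2$, exactly $\varphi(e)/2$ of the reduced fractions $a/e\in(0,1)$ are below $\frac12$, and $\kappa_e$ is one of them that is not counted by $\varphi(e,\alpha)$. For (iii), choose $e_0$ such that $\tau(e)\le\varphi(e)/12$ for all $e\ge e_0$. The ratio $\varphi(e,\alpha)/\varphi(e)$ is at most $\frac13$ for $e\ge e_0$ by (i), and at most $\frac12-\frac1{2e_0}$ for $e<e_0$ by (ii).
\end{proof}

\subsection{A Hankel determinant}

The idea of the next proof is as follows. The spectrum of a periodic integer sequence is closed under Galois conjugation. For the sequence we consider, the spectrum modulo $p$ is confined to a short interval. So the rank of its Hankel matrix drops considerably modulo $p$, and this forces the entries to be large.

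\begin{proposition}\label{prop:hankel}
Let $H\subseteq\units$ be a subgroup of index $k$, and let $f:\field\to\Z$ satisfy $f(\lambda t)=f(t)$ for all $\lambda\in H$. Suppose that $f$ agrees modulo $p$ with a polynomial $P$ of degree $d$, where $1\le d\le p-2$, and put $\alpha=d/(p-1)$. Then $\alpha\ge1/k$, and there is a set $\mathcal E$ of divisors $e\ge2$ of $k$ such that the numbers
\begin{equation}\label{eq:rs}
r=\sum_{e\in\mathcal E}\varphi(e),\qquad s=\sum_{e\in\mathcal E}\varphi(e,\alpha)
\end{equation}
satisfy $1\le s\le r<k$ and, for every real number $n$,
\begin{equation}\label{eq:hankel}
\frac{4r}{p-1}\sum_{t\in\field}(f(t)-n)^2\ \ge\ p^{\,2-2s/r}.
\end{equation}
\end{proposition}

\begin{proof}
Let $h=\#H$. For $\lambda\in H$, the polynomials $P(\lambda X)$ and $P(X)$ have degree less than $p$ and agree on $\field$, so they are equal. Hence
\[
P(X)=\sum_{j=0}^{j_0}a_jX^{hj},\qquad a_{j_0}\ne0,\qquad 1\le j_0=\frac dh=\alpha k<k.
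\]
In particular $\alpha\ge1/k$. Let $\gamma$ generate $\units$, so that $g=\gamma^h$ has order $k$. The integers $u_i=f(\gamma^{i+1})-f(\gamma^i)$ have period $k$, and
\begin{equation}\label{eq:modp}
u_i\equiv\sum_{j=1}^{j_0}b_jg^{ij}\pmod p,\qquad b_j:=a_j(g^j-1).
\end{equation}
Note that $b_{j_0}\ne0$.

\smallskip
\emph{The spectrum.} Let $\zeta$ be a primitive complex $k$-th root of unity. Put
\[
\widehat u_j=\sum_{i=0}^{k-1}u_i\zeta^{-ij},\qquad J=\{0\le j<k:\widehat u_j\ne0\}.
\]
The sum $\widehat u_0$ telescopes, so $0\notin J$. The $u_i$ are integers, so by Galois conjugation the vanishing of $\widehat u_j$ depends only on the order of $\zeta^j$. Let $\mathcal E$ be the set of the orders of $\zeta^j$ for $j\in J$. The numbers $j/k$ with $j\in J$ are then exactly the reduced fractions in $(0,1)$ with denominator in $\mathcal E$. In the notation \eqref{eq:rs},
\[
r=\#J<k,\qquad s=\#\{j\in J:j\le j_0\}.
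\]
Since $g$ is a root of the $k$-th cyclotomic polynomial modulo $p$, there is a ring homomorphism $\Z[\zeta]\to\field$ with $\zeta\mapsto g$. By \eqref{eq:modp} it sends $\widehat u_j$ to $kb_j$ for $1\le j\le j_0$. So $b_j\ne0$ implies $j\in J$. Consequently $s\ge1$, and at most $s$ of the $b_j$ are nonzero.

\smallskip
\emph{The determinant.} For $0\le l<k$, consider the integer matrix $T_l=(u_{l+i+i'})_{0\le i,i'<r}$. Fourier inversion gives
\[
T_l=W\cdot\operatorname{diag}\bigl(\widehat u_j\zeta^{lj}/k\bigr)_{j\in J}\cdot W^{\mathsf T},\qquad W=(\zeta^{ij})_{0\le i<r,\ j\in J}.
\]
Here $W$ is a square Vandermonde matrix with distinct nodes, so $\det T_l\ne0$. On the other hand, \eqref{eq:modp} writes $T_l$ modulo $p$ as a sum of at most $s$ matrices of rank one. Thus at least $r-s$ diagonal entries in the Smith normal form of $T_l$ are divisible by $p$, and
\begin{equation}\label{eq:detlower}
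|\det T_l|\ge p^{\,r-s}.
\end{equation}

\smallskip
\emph{Comparison.} Let $A=\frac1k\sum_{i=0}^{k-1}u_i^2$. The sum of the squares of the entries of $T_l$ has average $r^2A$ over $l$. Choose $l$ for which it is at most $r^2A$. By Hadamard's inequality and the inequality of arithmetic and geometric means, $(\det T_l)^2\le(rA)^r$. Together with \eqref{eq:detlower}, this gives $rA\ge p^{2-2s/r}$. Finally, $u_i^2\le2(f(\gamma^{i+1})-n)^2+2(f(\gamma^i)-n)^2$, so
\[
A\le\frac4k\sum_{i=0}^{k-1}(f(\gamma^i)-n)^2=\frac4{p-1}\sum_{t\ne0}(f(t)-n)^2.
\]
This proves \eqref{eq:hankel}.
\end{proof}

\subsection{Outcome for invariant sets}

\begin{proposition}\label{prop:outcome}
Let $U$, $H$ and $k$ be as in Theorem \ref{thm:lower}, and suppose that $D=D(U)\le p$. Then there are a real number $\alpha$ with
\[
\frac1k\le\alpha\le\frac{D-2}{p-1}
\]
and a set $\mathcal E$ of divisors $e\ge2$ of $k$ such that the numbers \eqref{eq:rs} satisfy $1\le s\le r<k$ and
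\begin{equation}\label{eq:outcome}
\alpha p\le(r+1)\,p^{\,2s/r}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\xi$ from Lemma \ref{lem:variance}. The function $f_\xi$ is invariant under $H$, and by Lemma \ref{lem:degree} the degree $d$ of $P_\xi$ satisfies $1\le d\le D-2\le p-2$. Apply Proposition \ref{prop:hankel} to $f_\xi$. Inserting $V(f_\xi)\le p^3/(4D)$ into \eqref{eq:hankel} gives
\[
D\le\frac{rp}{p-1}\,p^{\,2s/r}\le(r+1)\,p^{\,2s/r}.
\]
It remains to note that $\alpha p=d+\alpha\le D$.
\end{proof}

\section{Completing the proof of the lower bounds}\label{sec:end}

We now prove Theorem \ref{thm:lower}. In part (i), put $\kappa=\frac14$ if $6\nmid k$ and $\kappa=\frac16$ otherwise. In part (ii), put $\kappa=\frac12-\frac1L$. In each case \eqref{eq:kappa} shows that
\[
\kappa\le\kappa_e\qquad\text{for every divisor $e\ge2$ of $k$}.
\]
For (ii), this is because such a divisor is $2$, $e'$ or $2e'$ with $e'\ge L$ odd. It suffices to show that $D(U)\ge2+\kappa(p-1)$.

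Suppose not. Then $D(U)\le p$, since $\kappa\le\frac12$. Proposition \ref{prop:outcome} provides $\alpha$, $\mathcal E$, $r$ and $s$, with
\[
\frac1k\le\alpha<\kappa\le\kappa_e\qquad\text{for all $e\in\mathcal E$}.
\]

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
All the terms $o(1)$ below are uniform in $U$ and $H$ as $p\to\infty$. We first show that $r$ is at least a fixed power of $p$. By Lemma \ref{lem:fractions}(iii) we have $s\le\beta r$, so \eqref{eq:outcome} gives $r\ge\frac12\alpha p^{1-2\beta}$. Since $s\ge1$, some $e\in\mathcal E$ satisfies $\alpha e\ge1$, whence $r^2\ge\varphi(e)^2\ge e/2\ge1/(2\alpha)$. Multiplying the two estimates, we get
\begin{equation}\label{eq:rlarge}
r^3\ge\tfrac14\,p^{1-2\beta}.
\end{equation}

This allows a sharper estimate for $s/r$. Summing Lemma \ref{lem:fractions}(i) over $\mathcal E$ gives $s\le\alpha r+\tau(k)^2$. As $\tau(k)\le p^{o(1)}$, it follows from \eqref{eq:rlarge} that $\tau(k)^2(\log p)/r=o(1)$. Therefore $p^{2s/r}\le(1+o(1))p^{2\alpha}$, and \eqref{eq:outcome} yields
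\begin{equation}\label{eq:final}
k\ge r+1\ge(1-o(1))\,\alpha\,p^{1-2\alpha}.
\end{equation}

The hypothesis $\#H\ge5\sqrt p$ gives $k<\sqrt p/5$. So $\alpha$ lies in the interval $[5/\sqrt p,\,1/4]$. The function $\alpha\mapsto\log(\alpha p^{1-2\alpha})$ is concave, so its minimum on this interval is attained at an endpoint. At the two endpoints, $\alpha p^{1-2\alpha}$ equals $(5-o(1))\sqrt p$ and $\sqrt p/4$ respectively. Thus \eqref{eq:final} gives $k\ge(\frac14-o(1))\sqrt p$. For large $p$ this contradicts $k<\sqrt p/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
The set $\mathcal E$ is not empty, so $k\ge2$, and Lemma \ref{lem:fractions}(ii) gives $2s\le r-1$. By \eqref{eq:outcome},
\[
\frac pk\le\alpha p\le(r+1)\,p^{1-1/r}\le k\,p^{1-1/r}.
\]
Hence $p\le k^{2r}<k^{2k}$, contrary to the hypothesis.
\end{proof}

\end{document}
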